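\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf{Remark}}

\newcommand{\C}{{\mathbb{C}}}
\newcommand{\CC}{{\mathcal{C}}}
\newcommand{\CZ}{{\mathcal{Z}}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\End}{End}

\begin{document}

\title[The Killing form and the Roth property]{The Killing form of a finite group and the Roth property by orthogonal projection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Finite group, Killing form, conjugation representation, magnitude, universal calculus}
\subjclass[2020]{Primary 20C15, 20C05, 58B32}

\begin{abstract}
The universal calculus on a finite group $G$ has a Killing form $K(a,b)=|Z(ab)|-1$, indexed by the elements $a,b\ne e$. L\'opez Pe\~na, Majid and Rietsch proved that its magnitude $\mu$ always exists, and that the conjugation representation contains every irreducible (the Roth property) exactly when $\mu\ne\frac1{N-1}$, where $N$ counts the conjugacy classes. In that case they showed that $K$ is invertible and evaluated $\mu$. We give a short proof of these results. The magnitude criterion is Pythagoras' theorem: up to an explicit factor, $\frac1{N-1}-\mu$ is the squared distance from the identity matrix to the span of the matrices of conjugation by the elements $a\ne e$. We also find the nullity of $K$ for every finite group, and deduce that a nonabelian simple group has invertible $K$ if and only if it is Roth.
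\end{abstract}

\maketitle

\section{Introduction}

In this paper we give an elementary account of the link, found by L\'opez Pe\~na, Majid and Rietsch \cite{LMR}, between the Killing form of a finite group and its conjugation representation. The setting comes from the theory of braided-Lie algebras \cite{Ma}, in which an ad-stable subset $\CC\subseteq G\setminus\{e\}$ serves as a `Lie algebra' for the group $G$. We are concerned with the largest choice, $\CC=G\setminus\{e\}$, known as the universal calculus. Its Killing form is
\begin{equation}\label{killing}
K(a,b)=|Z(ab)|-1,\qquad a,b\in\CC,
\end{equation}
where $Z(g)$ denotes the centraliser of $g$. Let $\theta,\lambda\in\C\CC$ be the vectors with entries $\theta_a=1$ and $\lambda_a=|Z(a)|-1$. If the equations $Kv=\theta$ and $Kw=\lambda$ have solutions, one sets
\begin{equation}\label{munu}
\mu=\theta\cdot v,\qquad \nu=\lambda\cdot v,\qquad \rho=\lambda\cdot w,
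\end{equation}
using the bilinear dot product in the basis $\CC$. The first of these is Leinster's magnitude of $K$ \cite{Lei}.

\begin{definition}
An irreducible representation (irrep) of $G$ is {\em missing} if it does not occur in the conjugation representation on $\C G$. As in \cite{LMR}, we call $G$
\begin{enumerate}
\item {\em Roth} if no irrep is missing;
\item {\em almost-Roth} if at most one irrep is missing;
\item {\em nondegenerate} if the matrix \eqref{killing} is invertible.
\end{enumerate}
\end{definition}

The question of which irreps are missing goes back to Roth \cite{Roth}. Passman \cite{Pass} recast it in terms of the kernel of the action of the group algebra, and for simple groups it is settled in \cite{HZ,HSTZ}. The main results of \cite{LMR} relate it to $K$. Their Theorem~4.2 says that Roth groups are nondegenerate. Their Theorem~4.6 says that $\mu,\nu,\rho$ exist for every nontrivial finite group and that
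\begin{equation}\label{criterion}
G\ \text{is Roth}\quad\Longleftrightarrow\quad \mu\ne\frac1{N-1}\quad\Longleftrightarrow\quad\nu\ne1\quad\Longleftrightarrow\quad\rho\ne|G|-1,
\end{equation}
where $N$ is the number of conjugacy classes. It also gives a formula for $\mu$ in the Roth case. Their Proposition~4.8 says that $G$ is almost-Roth exactly when $K$ is nondegenerate on the invariant vectors. We prove all of these statements in Theorems~\ref{nullity} and~\ref{magnitude}.

Our main point is that the three critical values in \eqref{criterion} are the inner products among two matrices, the identity and a multiple of the averaging operator, while $\mu,\nu,\rho$ are the same inner products after orthogonal projection onto a certain subspace. Both matrices lie in that subspace if $G$ is not Roth, and neither does if $G$ is Roth. This gives the existence of the constants and the criterion together, without using irreducible characters or the invertibility of $K$. The formula for $\mu$ then comes from taking a trace in the regular representation. For comparison, the proof in \cite{LMR}, the only earlier one known to us, computes the action of $K$ on each irreducible character by the orthogonality relations. It establishes existence and evaluates $\rho$ separately in the Roth and non-Roth cases, relying in the former on the nondegeneracy theorem, and it passes from $\rho$ to $\mu,\nu$ by a further lemma.

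The positivity that we use is known. It appears in \cite[Proposition~3.4]{LMR}, where it gives the signature of $K$. In recent work on conjugacy classes, Dietzel and Roelants \cite[Lemma~2.1]{DR} used it to show that the Killing form of an ad-stable, inversion-stable subset is nondegenerate exactly when the associated permutation matrices are linearly independent, and they pointed out the relation with the Roth property. Our Lemma~\ref{positive} is their argument, stated for a subspace. The single implication from Roth to nondegenerate is immediate from their lemma, and we claim no improvement on that step. The view of magnitude as a squared Hilbert space norm is also familiar for positive definite metric spaces \cite{Mec}. What we add is the projection proof of the magnitude theorem and the exact nullity of $K$.

The nullity formula decides the case of exactly one missing irrep, which \cite{LMR} left open. The resulting picture is
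\[
\text{Roth}\ \subset\ \text{Nondegenerate}\ \subset\ \text{Almost-Roth},
\]
where a group with one missing irrep is nondegenerate precisely when that irrep has dimension $1$. In Section~5 we deduce that the first two properties agree for nonabelian simple groups, a possibility raised in the introduction of \cite{LMR}.

We work over $\C$ and assume throughout that $G$ is finite and nontrivial, so that $\CC$ is nonempty. The only background needed for the two theorems is the decomposition of $\C G$ into matrix blocks.

\section{From the Killing form to the trace form on matrices}

In this section we fix notation and express $K$ through the conjugation matrices. Let $V_0,\dots,V_{N-1}$ be the irreps of $G$, with $V_0$ trivial. Write $d_j$ for their dimensions and $\chi_j$ for their characters, extended linearly to $\C G$. We recall that $\C G\cong\bigoplus_j\End(V_j)$, and we let $p_j$ be the identity element of the $j$th block. The $p_j$ form a basis of the centre $\CZ$ of $\C G$. Computing the trace of left multiplication by $x=\sum_g x_g\,g$, first in the basis $G$ and then block by block, gives
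\begin{equation}\label{regular}
|G|\,x_e=\sum_j d_j\chi_j(x),\qquad\text{and in particular}\qquad (p_j)_e=\frac{d_j^2}{|G|}.
\end{equation}

Let $\pi:\C G\to\End(W)$ be the conjugation representation on $W=\C\CC$, and let $n_j$ be the multiplicity of $V_j$ in $W$. The nontrivial class sums form a basis of the invariant vectors, so $n_0=N-1>0$. Since $\C G=W\oplus\C e$, it follows that $V_j$ is missing exactly when $n_j=0$. Hence
\begin{equation}\label{J}
J:=\ker\pi=\bigoplus_{j:\ n_j=0}\End(V_j),
\end{equation}
and $G$ is Roth if and only if $J=0$.

We give $\End(W)$ the symmetric bilinear trace form $(X,Y)=\Tr(XY)$ and write $I$ for the identity matrix. The trace of a permutation matrix counts its fixed points, so
\begin{equation}\label{traceform}
K(a,b)=(\pi(a),\pi(b)),\qquad \lambda_a=(\pi(a),I).
\end{equation}
Finally, put $x^*=\sum_g\overline{x_g}\,g^{-1}$. Permutation matrices are unitary, so $\pi(x^*)$ is the conjugate transpose $\pi(x)^\dagger$.

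\begin{lemma}[cf.\ \cite{DR}]\label{positive}
Let $S\subseteq\C G$ be a subspace with $S^*=S$. Then the trace form is nondegenerate on $\pi(S)$. Equivalently, the form $(\pi(x),\pi(y))$ on $S$ has radical $S\cap J$.
\end{lemma}
\begin{proof}
If $0\ne X\in\pi(S)$ then $X^\dagger\in\pi(S)$ and $(X^\dagger,X)=\sum_{a,b}|X_{ab}|^2>0$.
\end{proof}

\section{Nondegeneracy and nullity for the universal calculus}

In this section we read off the kernel of $K$, using the fact that $\C\CC$ is the hyperplane $x_e=0$ in $\C G$.

\begin{theorem}\label{nullity}
Let $r$ be the number of missing irreps of $G$.
\begin{enumerate}
\item If $r=0$ then $K$ and its restriction to the invariant vectors are both nondegenerate.
\item If $r\ge1$ then $K$ has nullity $\bigl(\sum_{j:\,n_j=0}d_j^2\bigr)-1$, and its restriction to the invariant vectors has nullity $r-1$.
\end{enumerate}
In particular, Roth groups are nondegenerate, and $K$ is nondegenerate on the invariant vectors if and only if $G$ is almost-Roth.
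\end{theorem}
\begin{proof}
Both $\C\CC$ and its subspace $\C\CC\cap\CZ$ of invariant vectors are stable under $*$. By \eqref{traceform} and Lemma~\ref{positive}, the two radicals are the kernels of the functional $x\mapsto x_e$ on $J$ and on $J\cap\CZ$ respectively. If $r=0$ then $J=0$. Otherwise $J$ and $J\cap\CZ$ have dimensions $\sum_{j:\,n_j=0}d_j^2$ and $r$ by \eqref{J}. The functional is nonzero on both, since both contain some $p_j$ and $(p_j)_e\ne0$.
\end{proof}

\section{Magnitude for the universal calculus}

In this section we prove the magnitude theorem, independently of Section~3. Let
\[
U=\pi(\C\CC)=\mathrm{span}\{\pi(a)\ |\ a\ne e\}.
\]
By Lemma~\ref{positive} we have $\End(W)=U\oplus U^\perp$ with respect to the trace form. We write $X_U$ for the component of $X$ in $U$. Since $U^\dagger=U$, this is also the usual orthogonal projection for the inner product $\Tr(X^\dagger Y)$. To each $X\in\End(W)$ we associate the vector $\hat X\in\C\CC$ with entries $\hat X_a=(\pi(a),X)$.

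\begin{lemma}\label{project}
Let $X,Y\in\End(W)$. The equation $Kv=\hat Y$ has a solution $v\in\C\CC$, and every solution satisfies $\hat X\cdot v=(X_U,Y_U)$.
\end{lemma}
\begin{proof}
By \eqref{traceform} we have $(Kv)_a=(\pi(a),\pi(v))$. So $Kv=\hat Y$ says that $Y-\pi(v)\in U^\perp$, that is, $\pi(v)=Y_U$. Such a $v$ exists by the definition of $U$, and then $\hat X\cdot v=(X,\pi(v))=(X,Y_U)=(X_U,Y_U)$.
\end{proof}

\begin{theorem}\label{magnitude}
The constants $\mu,\nu,\rho$ in \eqref{munu} exist for every nontrivial finite group $G$ and do not depend on the choice of $v,w$. They are given by
\begin{equation}\label{pythagoras}
\mu=\frac1{N-1}-\frac{\delta}{c^2},\qquad \nu=1-\frac\delta c,\qquad \rho=|G|-1-\delta,
\end{equation}
where $c=(N-1)|G|$ and $\delta$ is the squared distance from $I$ to $U$. Moreover, $\delta\ne0$ if and only if $G$ is Roth, so the equivalences \eqref{criterion} hold. If $G$ is Roth then
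\begin{equation}\label{closed}
\delta=\frac{|G|^2}{\sum_j d_j^3/n_j},\qquad
\mu=\frac1{n_0}\left(1-\frac1{n_0\sum_j d_j^3/n_j}\right).
\end{equation}
\end{theorem}
\begin{proof}
(i) The average $P=\frac1{|G|}\sum_{g\in G}\pi(g)$ is a projection onto the invariant vectors, so $\Tr P=N-1$. Also $\pi(a)P=P$ for all $a$. Hence $Q=P/(N-1)$ has $\hat Q=\theta$, while $\hat I=\lambda$ by \eqref{traceform}. Lemma~\ref{project} shows that the constants are well defined and that
\[
\mu=(Q_U,Q_U),\qquad \nu=(I_U,Q_U),\qquad \rho=(I_U,I_U).
\]
Before projection, the same products are
\[
(Q,Q)=\frac1{N-1},\qquad (I,Q)=1,\qquad (I,I)=|G|-1.
\]
Let $M=I-I_U$ be the component of $I$ in $U^\perp$, so that $\delta=(M^\dagger,M)$. The matrices $M^\dagger,M,I$ all lie in $I+U$, whence $\delta=(M,M)=(I,M)$. The matrix $cQ=\sum_g\pi(g)$ also lies in $I+U$, so the component of $Q$ in $U^\perp$ is $M/c$. Now \eqref{pythagoras} is the Pythagorean identity $(X_U,Y_U)=(X,Y)-(X-X_U,Y-Y_U)$.

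(ii) We have $\delta=0$ exactly when $I\in U$, that is, when $J$ contains an element $x$ with $x_e\ne0$. This is equivalent to $J\ne0$, because if $y\in J$ has $y_g\ne0$ then $x=g^{-1}y$ is such an element. Thus $\delta\ne0$ if and only if $G$ is Roth.

(iii) It remains to evaluate $\delta$ when all $n_j>0$. Since $M\in I+U$ we can write $M=\pi(m)$ with $m_e=1$. Since $M\in U^\perp$ and $(I,M)=\delta$, we have $\Tr\pi(xm)=\delta x_e$ for every $x\in\C G$. Taking $x=p_j$ gives $n_j\chi_j(m)=\delta d_j^2/|G|$. Therefore, by \eqref{regular},
\[
|G|=\sum_j d_j\chi_j(m)=\frac\delta{|G|}\sum_j\frac{d_j^3}{n_j}.
\]
This is the stated value of $\delta$, and \eqref{pythagoras} with $c=n_0|G|$ gives that of $\mu$.
\end{proof}

In the Roth case $m$ is a multiple of the element given by an explicit character formula in the proof of \cite[Proposition~4.3]{LMR}. Here the projection supplies it, so there is no formula to find or to verify.

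\begin{example}
For $G=S_3$ we have $(d_j)=(1,1,2)$ and $(n_j)=(2,1,1)$. So $c=12$ and $\delta=\frac{72}{19}$, and \eqref{pythagoras} gives
\[
\mu=\tfrac9{19},\qquad\nu=\tfrac{13}{19},\qquad\rho=\tfrac{23}{19},
\]
in agreement with the values found by inverting $K$ in \cite[Example~3.6]{LMR}. For abelian $G$, on the other hand, every $\pi(a)$ equals $I$, so $\delta=0$ and all three constants take their critical values.
\end{example}

\begin{remark}
The proofs apply to any finite-dimensional representation $W$ of $G$, written in a basis in which it is unitary, with $K$ and $\lambda$ defined by \eqref{traceform} and `missing' meaning absent from $W$. Theorem~\ref{nullity} is unchanged, and then includes \cite[Proposition~4.3]{LMR}. Theorem~\ref{magnitude} holds whenever $n_0>0$, with $n_0$ in place of $N-1$ and $\dim W$ in place of $|G|-1$.
\end{remark}

\section{Nondegeneracy for direct products and for simple groups}

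By Theorem~\ref{nullity}, a group is nondegenerate if and only if it is Roth or has a single missing irrep, of dimension $1$. In this section we draw two consequences. The first, together with Theorem~\ref{magnitude}, recovers \cite[Proposition~4.5]{LMR}, whose proof there involves an $8\times8$ determinant.

\begin{corollary}
A direct product $G_1\times G_2$ of nontrivial finite groups is nondegenerate if and only if both factors are Roth.
\end{corollary}
\begin{proof}
The conjugation representation on $\C(G_1\times G_2)$ is the external tensor product of those on $\C G_1$ and $\C G_2$. So an irrep $V\otimes V'$ is missing exactly when $V$ or $V'$ is. If both factors are Roth then none is missing. Otherwise at least two are missing, since each factor has at least two irreps.
\end{proof}

\begin{corollary}
If $G$ has no subgroup of index $2$, in particular if $G$ is nonabelian simple, then $G$ is nondegenerate if and only if it is Roth.
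\end{corollary}
\begin{proof}
Suppose that $G$ is nondegenerate but not Roth. Its unique missing irrep is a linear character, which is nontrivial since $n_0>0$. The conjugation representation is real, so the complex conjugate of this character is missing too. By uniqueness the character is real, and its kernel therefore has index $2$.
\end{proof}

The last corollary does not use the classification of finite simple groups, but it can be combined with results that do. By \cite{HZ} and \cite[Theorem~1.1]{HSTZ}, the nonabelian simple groups that are not Roth are the $PSU(n,q)$ with $n\ge3$ coprime to $2(q+1)$. Each has exactly one missing irrep, of dimension $(q^n-q)/(q+1)$. These are therefore precisely the nonabelian simple groups for which $K$ is degenerate, and for them
\[
\dim\ker K=\left(\frac{q^n-q}{q+1}\right)^2-1.
\]
The nullity is $35$ for $PSU(3,3)$, whose degeneracy was found by computer in \cite{LMR}. It is $143$ for $PSU(3,4)$, which was too large for that computation.

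\end{document}
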